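\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{problem*}{Problem}

\newcommand{\step}[2]{\par\medskip\noindent\textbf{(#1)} \emph{#2}\par\medskip}

\begin{document}

\title[White's conjecture for graphic matroids]
{A short proof of White's conjecture for graphic matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blasiak proved that the toric ideal of a graphic matroid is generated
by the quadrics that come from symmetric exchanges, as White had
conjectured. We give a short, self-contained proof. It treats
quadratic and higher relations in the same induction and uses only
elementary graph theory.
\end{abstract}

\maketitle

\section{Introduction}

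Let $M$ be a matroid and let $\mathbb{F}$ be a field. Take a variable
$y_B$ for each base $B$ and a variable $x_e$ for each element $e$. The
\emph{toric ideal} $I_M$ is the kernel of the homomorphism
\[
 \theta_M:\mathbb{F}[y_B]\longrightarrow\mathbb{F}[x_e],\qquad
 y_B\longmapsto\prod_{e\in B}x_e .
\]
As usual we take $M$ to have positive rank, so that $I_M$ is
homogeneous.

Suppose that $B$ and $D$ are bases, that $e\in B-D$ and $f\in D-B$,
and that $B-e+f$ and $D-f+e$ are again bases. Replacing the first two
bases by the last two is a \emph{symmetric exchange}, and
$y_By_D-y_{B-e+f}\,y_{D-f+e}$ is an \emph{exchange quadric}. The
following is the algebraic form of a conjecture of White \cite{Wh}.

\begin{conjecture}\label{white}
The exchange quadrics of a matroid generate its toric ideal.
\end{conjecture}

Larson \cite{La} recently found a binary counterexample. For the
matroid of spanning forests of a graph, however, the conjecture is a
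theorem of Blasiak \cite{Bl}, and our purpose is to prove this theorem
more simply.

\begin{theorem}[Blasiak]\label{main}
The exchange quadrics of a graphic matroid $M$ generate $I_M$.
\end{theorem}

The underlying combinatorial statement is that any two decompositions
of a graph into $k$ spanning trees are joined by symmetric exchanges.
Farber, Richter and Shank \cite{FRS} proved it for $k=2$. McGuinness
\cite{Mc} extended Blasiak's method to a class of frame matroids, and
a preprint of Ercan \cite{Er} treats all regular matroids. Komarath
and Rahul \cite{KR} have given a different proof for graphs, which
also bounds the number of exchanges by $O(kr^4)$ in rank $r$. They
start from the case $k=2$, Nash-Williams' forest decomposition theorem
and the matroid union theorem, and then analyze tight sets and
shortest alternating cycles. None of these results is used here.

We keep the outline of \cite{Bl}: remove a vertex $v$ of degree less
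than $2k$, join some of its neighbors in pairs, and lift a sequence of
exchanges from the smaller graph. (The operation is a standard one for
tree packings; see \cite{Kr}.) The difficulty is that the two given
decompositions must use the same pairs. Blasiak first exchanges edges
until every tree has degree at most two at $v$. He then studies six
moves on the resulting matchings, and shows by a further induction,
whose hypothesis changes partway through, that these moves lead to a
common matching.

We need neither the balancing nor the moves. The reason is that a
single tree in which $v$ is a leaf, even with its edge at $v$
forgotten, already determines a decomposition up to exchanges. Hence
a common set of pairs need not be \emph{reached} by exchanges. It only
has to \emph{exist}, and its existence follows from looking at one
strong component of a digraph on the edges at $v$. The same two facts
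serve for $k=2$, which no longer needs an induction of its own.

Several smaller ingredients are also due to Blasiak. These are the
reduction by parallel copies, the construction of lifts, and the
lifting of an exchange when $k=2$, a case that goes back to
\cite{FRS}. The counting in Lemma \ref{leaf} and in the easy cases of
Lemma \ref{pairing} is adapted from statement (B) of
\cite[Section 3]{Bl}, and our statement (1) below generalizes the way
he patches lifted paths together.

Section 2 reduces Theorem \ref{main} to the statement about
decompositions. Section 3 proves that statement, apart from the
existence of the common pairs, which is established in Section 4.
Section 5 raises two questions.

\section{Reduction}

Graphs are finite and may have parallel edges. A \emph{decomposition}
of a graph $G$ is a sequence $T=(T_1,\dots,T_k)$ of spanning trees
whose edge sets partition $E(G)$. We write $T\sim U$, and call $T$ and
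$U$ \emph{equivalent}, if $U$ can be obtained from $T$ by a sequence of
symmetric exchanges. The trees keep their positions during an
exchange; reordering them is not a move.

\begin{proposition}\label{reduction}
Suppose that, for every graph and every $k$, any two decompositions
into $k$ trees are equivalent. Then Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
Write $M$ as the cycle matroid of a graph $H$. Gluing the components
of $H$ together at one vertex does not change $M$, so we may take $H$
connected. Since $\theta_M$ sends monomials to monomials, $I_M$ is
spanned by the binomials
$y_{B_1}\cdots y_{B_k}-y_{D_1}\cdots y_{D_k}$ in which the $B_i$ and
the $D_i$ have the same multiset union.

Given such a binomial, let $G$ be the graph on $V(H)$ that has one
copy of an edge for each of its occurrences in this union. Handing out
the copies turns $(B_i)$ and $(D_i)$ into two decompositions of $G$.
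Join them by symmetric exchanges, and then forget the distinction
between copies. Each step becomes either no change or a symmetric
exchange in $M$, so it alters the corresponding monomial by a multiple
of an exchange quadric. The binomial is the sum of these differences.
\end{proof}

\section{Proof of the graphic case}

We first set up notation for the edges at one vertex. Fix a set $V$ of
at least two vertices, a vertex $v\in V$, and a set $C$ of edges
joining $v$ to other vertices. A \emph{$k$-system on $C$} is a sequence
$T=(T_1,\dots,T_k)$ of trees on $V$ whose sets of edges at $v$
partition $C$. If $|C|<2k$, then $v$ is a leaf of at least one $T_i$.

The components of the forest $T_i-v$ are the \emph{branches} of $T_i$,
and an edge $vw\in C$ \emph{enters} the branch that contains $w$.
Adding edges of $C$ to $T_i-v$ produces a tree on $V$ exactly when one
added edge enters each branch. For $x\in C$, let $T_i(x)$ denote the
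edge of $T_i$ that enters the same branch of $T_i$ as $x$ does.

\begin{lemma}\label{leaf}
Let $T$ and $U$ be $k$-systems on $C$, where $|C|<2k$, and suppose that
$v$ is a leaf of both $T_1$ and $U_1$. After at most one symmetric
exchange of two edges of $C$ in each system, $T_1$ and $U_1$ have the
same edge at $v$.
\end{lemma}

\begin{proof}
Let $b$ be the edge of $T_1$ at $v$. As $T_1$ has only one branch, $b$
can be exchanged with $T_i(b)$ for any $i\geq2$. Counting $b$ itself,
there are thus $k$ edges that can be made the edge of $T_1$ at $v$.
The same holds for $U_1$, and any two $k$-subsets of $C$ intersect.
\end{proof}

A \emph{pairing} is a set $Z$ of disjoint two-element subsets of $C$.
We regard a pair $\{vw,vw'\}$ as a new edge with ends $w$ and $w'$. A
pairing \emph{fits} the system $T$ if its pairs can be distributed
among the forests $T_i-v$, each pair going to exactly one forest, so
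that every forest becomes a tree on $V-v$. The next lemma is proved in
Section 4.

\begin{lemma}\label{pairing}
If $T$ and $U$ are $k$-systems on $C$ and $|C|<2k$, then some pairing
fits both.
\end{lemma}

By Proposition \ref{reduction}, the following theorem implies Theorem
\ref{main}.

\begin{theorem}\label{trees}
Any two decompositions $T$ and $U$ of a graph $G$ into $k$ spanning
trees are equivalent.
\end{theorem}

\begin{proof}
Let $V=V(G)$. We use induction on $k+|V|$; there is nothing to prove if
$k=1$ or $|V|=1$. Since $G$ has $k(|V|-1)$ edges, it has a vertex $v$
of degree less than $2k$. Let $C$ be the set of edges at $v$, so that
every decomposition of $G$ is a $k$-system on $C$.

\step{1}{Decompositions $P$ and $Q$ of $G$ are equivalent if, for some
$i$, either $P_i=Q_i$, or $P_i-v$ and $Q_i-v$ are the same spanning
tree of $G-v$.}

In the first case, apply the inductive hypothesis to the other $k-1$
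trees. In the second case $v$ is a leaf of $P_i$ and of $Q_i$, and
Lemma \ref{leaf}, with index $i$ in place of $1$, takes us to the first
case. This proves (1).

\medskip

By Lemma \ref{pairing}, there is a pairing $Z$ that fits both $T$ and
$U$. Let $G'$ be the graph $G-v$ with the new edges $Z$ added. Call a
decomposition $P$ of $G$ a \emph{lift} of a decomposition
$P'=(P'_1,\dots,P'_k)$ of $G'$ if $P_i-v=P'_i-Z$ for all $i$. To say
that $Z$ fits $T$ and $U$ is to say that they are lifts of
decompositions $T'$ and $U'$ of $G'$. By induction $T'\sim U'$, so the
next two statements finish the proof.

\step{2}{Every decomposition $P'$ of $G'$ has a lift, and all its lifts
are equivalent.}

If $P'_i$ meets $Z$, replace each of its pairs by the two edges of $C$
that form the pair. This gives a connected graph on $V$, in which we
extend the forest $P'_i-Z$ to a spanning tree $P_i$. The choice of
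$P_i$ need depend on nothing but $P'_i$, and the trees chosen are
edge-disjoint because the pairs are disjoint. Each remaining $P'_i$ is
a spanning tree of $G-v$, and so is one edge short of a spanning tree
of $G$. Since $G$ has $k(|V|-1)$ edges, the number of these trees
equals the number of unused edges of $C$. Giving one unused edge to
each completes a lift.

As $|Z|\leq|C|/2<k$, some $P'_i$ avoids $Z$. Hence (1) applies to any
two lifts of $P'$. This proves (2).

\step{3}{If decompositions $P'$ and $Q'$ of $G'$ differ by one
symmetric exchange, then their lifts are equivalent.}

By (2), it is enough to find one equivalent pair of lifts. If
$k\geq3$, then $P'_i=Q'_i$ for some $i$. When this tree avoids $Z$, (1)
applies to any two lifts. When it meets $Z$, the construction in (2)
gives lifts with $P_i=Q_i$, and (1) applies again.

Let $k=2$, so that $|C|\leq3$ and $|Z|\leq1$, and let the exchanged
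edges be $e\in P'_1$ and $f\in P'_2$. Suppose first that neither is in
$Z$. In the construction in (2), a tree containing the pair receives
both of its edges, and any other tree receives an arbitrary unused
edge. So we can give $P_i$ and $Q_i$ the same edges of $C$, and then
$P$ and $Q$ differ by the exchange of $e$ and $f$.

Otherwise we may assume that $e=\{a,b\}\in Z$. Then $P'_2$ receives a
third edge $c$, so $C=\{a,b,c\}$. The edges $a$ and $b$ enter different
components of the two-component forest $P'_1-e$; name them so that $c$
enters the same component as $b$. Now
\[
 (P'_1-e+a+c,\;\;P'_2+b)\qquad\text{and}\qquad
 (Q'_1+c,\;\;Q'_2-e+a+b)
\]
are lifts of $P'$ and $Q'$, and they differ by the exchange of $a$ and
$f$. This proves (3).
\end{proof}

\section{Two systems have a common pairing}

To \emph{rearrange} a system is to redistribute the edges of $C$ among
the unchanged forests $T_i-v$ so that the result is again a system.
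Neither rearranging nor renumbering the trees affects which pairings
fit. We may therefore do both freely, without asking whether they can
be carried out by exchanges.

\begin{proof}[Proof of Lemma \ref{pairing}]
We use induction on $k$. If $k=1$, then $v$ is a leaf of both trees and
the empty pairing fits. Let $k\geq2$. By renumbering and Lemma
\ref{leaf}, we may assume that $v$ is a leaf of $T_1$ and of $U_1$,
with the same edge $b$. The forests $T_1-v$ and $U_1-v$ are already
trees. If $|C|\leq2k-2$, we apply the inductive hypothesis to the other
trees and $C-b$. So assume that $|C|=2k-1$.

Call a pair of edges of $C$ \emph{good} for $T$ if, after some
rearrangement, one of them, $x$, lies in $T_1$, and the other, $y$,
lies in a tree $T_j$ with $T_j(x)\neq y$. In that case $x$ and $y$
enter different branches of $T_j$, so replacing $y$ in $T_j$ by the new
edge $\{x,y\}$ gives a tree. Discarding $T_1$ then leaves a
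$(k-1)$-system on the $2k-3$ edges of $C-x-y$, and any pairing that
fits it fits $T$ once $\{x,y\}$ is added. By induction, it therefore
suffices to find one pair that is good for both $T$ and $U$.

Split $C-b$ into the two sets
\[
 L=\{T_2(b),\dots,T_k(b)\},\qquad R=(C-b)-L,
\]
each of size $k-1$. The following pairs are good for $T$.
\begin{itemize}
\item[(i)] $\{b,y\}$ for any $y\in R$, by definition.
\item[(ii)] $\{x,y\}$ whenever $x\in L$ and $y\in R$ lie in the same
tree $T_j$. Indeed, after $b$ is exchanged with $x=T_j(b)$, we have
$x\in T_1$ and $T_j(x)=b\neq y$.
\end{itemize}
Define $L'$ and $R'$ in the same way for $U$. If $R$ meets $R'$, we are
done by (i). So assume that $R'=L$ and $L'=R$. Choose $x\in R'$, say
$x\in U_j$, and put $y=U_j(b)\in L'$. Then $x\in L$, $y\in R$, and
$\{x,y\}$ is good for $U$ by (ii).

Form the digraph with vertex set $C-b$ and arcs $z\to T_i(z)$ for all
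$z\in C-b$ and $2\leq i\leq k$. Let $K$ be a strong component that no
arc leaves. It contains an edge of each of $T_2,\dots,T_k$, so
$|K|\geq k-1$.

\smallskip
\emph{Suppose that $K$ meets both $L$ and $R$.} Then some directed
cycle contains an arc $z\to w$ with $z\in L$ and $w\in R$. Let every
edge on this cycle take the place of its successor. This is a
rearrangement, since each edge is replaced in its tree by one entering
the same branch, and it leaves $b$ in $T_1$. The edge $z$ now occupies
the place of $w$, in a branch that $b$ does not enter. So $z$ belongs
to the new set $R$. It also belongs to $R'$, and by (i) the pair
$\{b,z\}$ is good for both systems.

\smallskip
\emph{Otherwise $K=L$ or $K=R$,} because $|K|\geq k-1$. Then $K$ has
exactly one edge in each $T_i$ with $i\geq2$, and this edge is $T_i(z)$
for every $z\in K$. Thus every permutation of the edges of $K$ among
these trees is a rearrangement, and it leaves the sets $L$ and $R$
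unchanged. Exactly one of $x$ and $y$ lies in $K$; move it into the
tree containing the other. By (ii), the pair $\{x,y\}$ is good for $T$
as well as for $U$.
\end{proof}

\section{Future Work}

The hypothesis $|C|<2k$ in Lemma \ref{pairing} cannot be weakened to
$|C|\leq2k$. Take $k=2$ and $C=\{a,b,c,d\}$, and let each tree have two
branches. Let the branches of $T_1$ and of $U_1$ divide $C$ as
$ab\,|\,cd$, those of $T_2$ as $ac\,|\,bd$, and those of $U_2$ as
$ad\,|\,bc$. Then only $\{ad,bc\}$ fits $T$, and only $\{ac,bd\}$ fits
$U$. Vertices of degree $2k$ cannot be avoided for frame matroids, and
in \cite{Mc} the possible lack of a common matching is the main
obstacle.

\begin{problem*}
Is there a substitute for Lemma \ref{pairing} that gives a comparably
short proof for the frame matroids of \cite{Mc}?
\end{problem*}

Our induction calls on the case of $k-1$ trees at every step of a
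lifted path, so it does not recover the polynomial bound of \cite{KR}.
Can the lifts be chosen coherently enough to give such a bound?

\end{document}
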